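\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lead}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Fooling-sets and rank: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fooling-set matrix has no zero on its diagonal, and a zero in at least one of any two mirror-image positions off the diagonal. Its size $n$ is at most the square of its rank. Friesen, Hamed, Lee, and Theis proved that $n=(1+o(1))(\rk M)^2$ is attained over every $\FF_p$, and that $n=\binom{\rk M+1}{2}$ is attained over~$\QQ$.

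We give short proofs of both theorems, without recurrences, induction, or binomial identities. The first rests on the fact that two planes in a three-dimensional space intersect in a line or coincide. The second rests on the fact that a nonzero polynomial has no divisor of larger degree.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a square matrix of order~$n$ with entries in a field. One calls $M$ a \textit{fooling-set matrix of size~$n$} when
\begin{equation}\label{eq:fool}
  M_{k,\ell}\,M_{\ell,k}\ne 0 \quad\Longleftrightarrow\quad k=\ell .
\end{equation}
Dietzfelbinger, Hromkovi\v{c}, and Schnitger~\cite{DHS} found that every such matrix satisfies
\begin{equation}\label{eq:dhs}
  n\le(\rk M)^2 .
\end{equation}
Indeed, the products in~\eqref{eq:fool} form a nonsingular diagonal $n\times n$ submatrix of $M\otimes M^T$, and $M\otimes M^T$ has rank $(\rk M)^2$.

They asked whether the exponent~$2$ is needed. Tensor powers of small examples showed that it cannot be lowered below $\log_4 6$ (H\"uhne, see~\cite{DHS}) or, for arbitrary rational entries, below $\log_3 6$ (Klauck and de Wolf~\cite{KdW}). Friesen, Hamed, Lee, and Theis~\cite{FHLT}, combining \cite{FT} and~\cite{HL}, proved that \eqref{eq:dhs} is asymptotically tight over each~$\FF_p$, and tight up to a factor of~$2$ over~$\QQ$. I know of no later proof of either theorem.

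In characteristic~$p$, their proof follows a linear recurring sequence: it locates blocks of zeros by induction, and computes a period from Pascal's triangle modulo~$p$. In characteristic zero, it defines the entries by three signed binomial formulas, and obtains the rank from a recurrence which is checked case by case.

\lead{This note reproves both theorems at full strength.}
In both proofs the matrix is given as a product, so the upper bound on its rank is immediate, and no entry off the diagonal is ever computed.

In characteristic~$p$, the entries are power sums over a line of a projective plane. Multiplying two of these sums gives~\eqref{eq:fool} in one step. In characteristic zero, the entries are values of linear functionals on the polynomials $x^{a_1}y^{a_2}(x+y)^{a_3}$. The functionals are chosen to vanish where zeros are wanted, and a comparison of degrees shows that this choice is possible.

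The matrices turn out to be those of~\cite{FHLT} (Remarks \ref{rem:p} and~\ref{rem:0}). The contribution is the new description of them and the proofs it allows.

\lead{Organization of this note.}
Section~\ref{sec:related} gives context and credits the ideas we borrow, and Section~\ref{sec:prelim} lists the textbook facts we need. The two proofs are in Sections \ref{sec:p} and~\ref{sec:0}, which are independent of each other. Section~\ref{sec:concl} shows that the size $\binom{r+1}{2}$ cannot be exceeded by a real matrix of rank~$r$, and ends with an open question.

\section{Some Remarks on Related Work}\label{sec:related}

\lead{In Communication Complexity and Combinatorial Optimization,}
fooling sets certify lower bounds for protocols and for linear programs, and \eqref{eq:dhs} limits how strong these can be; see \cite[Section~2]{FHLT} and the survey~\cite{Parnas}. Shigeta and Amano~\cite{SA} constructed $0/1$ fooling-set matrices of real rank $n^{1/2+o(1)}$. Their result has more restricted entries but a weaker rank bound, and does not imply the theorems proved here.

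\lead{In Design Theory,}
the set $D$ of Section~\ref{sec:p} is Singer's difference set~\cite{Singer}. Multiplying a character sum over a difference set by its conjugate is a classical device~\cite{Turyn}. Greaves, Iverson, Jasper, and Mixon~\cite[Section~5]{GIJM} use difference sets in this way over finite fields to construct equiangular lines. What we add is the observation that, for Singer's set in its own characteristic, the resulting identity is exactly~\eqref{eq:fool}.

\lead{In Geometry,}
the polynomials of Section~\ref{sec:0} span the lines cut out by three flags in general position, a triangular configuration studied by Ardila and Billey~\cite{AB}. Lemma~\ref{lem:notin} is a homogeneous form of the uniqueness of partial fraction expansions.

\section{Preliminaries}\label{sec:prelim}
The rank of a matrix does not change when the field is extended. Polynomial rings over a field have unique factorization.

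If $K$ is a finite field of characteristic~$p$, then $K^\times$ is cyclic, and $w\mapsto w^p$ is an automorphism of~$K$ with fixed field~$\FF_p$. If $G$ is a subgroup of $K^\times$ of order~$n$, then summing a geometric series gives, for $k\in\ZZ$,
\begin{equation}\label{eq:geom}
  \sum_{g\in G}g^k=
  \begin{cases} n\cdot 1_K &\text{if } n\mid k,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\section{Characteristic $p>0$: Fooling-Set Matrices from Projective Planes}\label{sec:p}

\begin{theorem}[{\cite{FHLT}}]\label{thm:p}
  Let $p$ be a prime, $t\ge1$, and $q=p^t$. There is a fooling-set matrix $M$ over~$\FF_p$ of size $n=q^2+q+1$ and rank $q+1$. In particular, $n\to\infty$ and $n/(\rk M)^2\to1$ as $t\to\infty$.
\end{theorem}

\lead{The construction.}
View $K:=\FF_{q^3}$ as a three-dimensional vector space over~$\FF_q$, and let
\[
  W:=\{w\in K : w+w^q+w^{q^2}=0\}.
\]
This is the kernel of the trace $K\to\FF_q$. The trace is $\FF_q$-linear, and it is nonzero because it is a polynomial of degree $q^2<|K|$. So $W$ is a plane.

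The homomorphism $w\mapsto w^{q-1}$ maps $K^\times$ onto a subgroup $G$ of order~$n$. Its kernel is $\FF_q^\times$, so the elements of~$G$ correspond bijectively to the one-dimensional subspaces of~$K$. Let
\[
  D:=\{w^{q-1}: w\in W,\ w\ne 0\}
\]
be the set of the $q+1$ elements which correspond to subspaces of~$W$. Define
\[
  f(k):=\sum_{d\in D}d^k\quad(k\in\ZZ),
  \qquad\qquad
  M_{k,\ell}:=f(k-\ell)\quad(0\le k,\ell<n).
\]

\begin{lemma}\label{lem:rank}
  The matrix $M$ has entries in~$\FF_p$ and rank at most $q+1$.
\end{lemma}
\begin{proof}
  The automorphism $w\mapsto w^p$ permutes~$W$, and hence~$D$. Thus $f(k)^p=f(k)$, that is, $f(k)\in\FF_p$. Over~$K$, the formula $M_{k,\ell}=\sum_{d\in D}d^k d^{-\ell}$ writes $M$ as a sum of $q+1$ matrices of rank one.
\end{proof}

\begin{lemma}\label{lem:key}
  The product $f(k)f(-k)$ equals $1$ if $n\mid k$, and $0$ otherwise.
\end{lemma}
\begin{proof}
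  Let $g=u^{q-1}\in G$. The elements of $D\cap gD$ correspond to the one-dimensional subspaces of $W\cap uW$. The planes $W$ and $uW$ meet in a line or coincide, so $|D\cap gD|$ is $1$ or $q+1$. Both numbers are $1$ modulo~$p$. Collecting the pairs $(d,e)$ by their quotient $g=d/e$, we get
  \[
    f(k)f(-k)=\sum_{d,e\in D}(d/e)^k=\sum_{g\in G}|D\cap gD|\;g^k=\sum_{g\in G}g^k .
  \]
  Now apply~\eqref{eq:geom}, noting that $n\equiv1\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
  Since $M_{k,\ell}M_{\ell,k}=f(k-\ell)f(\ell-k)$ and $|k-\ell|<n$, Lemma~\ref{lem:key} gives~\eqref{eq:fool}. The rank is at most $q+1$ by Lemma~\ref{lem:rank}, and at least $\sqrt n>q$ by~\eqref{eq:dhs}.
\end{proof}

\begin{remark}\label{rem:p}
  Dividing the equation of~$W$ by~$w$ shows that $D$ is the set of roots of $x^{q+1}+x+1$. Hence $f(k+q+1)=-f(k)-f(k+1)$. Moreover $f(0)=1$, and Newton's identities give $f(1)=\dots=f(q)=0$. So $f$ is the sequence of~\cite{FT,FHLT}, and its period $q^2+q+1$ is the number of points of a projective plane.
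\end{remark}

\section{Characteristic Zero: Fooling-Set Matrices from Three Linear Forms}\label{sec:0}

\begin{theorem}[{\cite{FHLT}}]\label{thm:0}
  Every integer $r\ge1$ is the rank of a rational fooling-set matrix of size $\binom{r+1}{2}$.
\end{theorem}

\lead{The construction.}
Let $V_j\subseteq\QQ[x,y]$ be the space of homogeneous polynomials of degree~$j$, with $V_{-1}:=\{0\}$. Consider the pairwise coprime linear forms
\[
  z_1:=x,\qquad z_2:=y,\qquad z_3:=x+y,
\]
with subscripts read modulo~$3$. Rows and columns will be indexed by the $\binom{r+1}{2}$ triples $a=(a_1,a_2,a_3)$ of nonnegative integers with sum $r-1$. To each triple we attach the polynomial $z^a:=z_1^{a_1}z_2^{a_2}z_3^{a_3}$, which lies in the $r$-dimensional space $V_{r-1}$, and the subspace
\[
  H_a:= z_2^{a_2+1}z_3^{a_3}\,V_{a_1-1}\;+\;z_3^{a_3+1}z_1^{a_1}\,V_{a_2-1}\;+\;z_1^{a_1+1}z_2^{a_2}\,V_{a_3-1}
\]
of $V_{r-1}$. The three summands consist of the multiples of $z_i^{a_i+1}z_{i+1}^{a_{i+1}}$ in $V_{r-1}$, for $i=2,3,1$. Therefore
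\begin{equation}\label{eq:in}
  z^b\in H_a\quad\text{whenever $b_i>a_i$ and $b_{i+1}\ge a_{i+1}$ for some~$i$.}
\end{equation}

\begin{lemma}\label{lem:notin}
  For every triple $a$, we have $z^a\notin H_a$.
\end{lemma}
\begin{proof}
  Suppose that, with $P_i\in V_{a_i-1}$,
  \[
    z_1^{a_1}z_2^{a_2}z_3^{a_3}
    = z_2^{a_2+1}z_3^{a_3}P_1+z_3^{a_3+1}z_1^{a_1}P_2+z_1^{a_1+1}z_2^{a_2}P_3 .
  \]
  The power $z_1^{a_1}$ divides the left side and the last two terms, and it is coprime to $z_2$ and~$z_3$. So it divides $P_1\in V_{a_1-1}$, which forces $P_1=0$. By cyclic symmetry $P_2=P_3=0$ as well. But $z^a\neq0$.
\end{proof}

\begin{lemma}\label{lem:pair}
  If $a\ne b$, then $z^b\in H_a$ or $z^a\in H_b$.
\end{lemma}
\begin{proof}
  Let $\delta:=b-a\neq 0$. Signs cannot alternate around a cycle of length three, so some nonzero $\delta_i$ satisfies $\delta_i\delta_{i+1}\ge0$. Exchanging $a$ and $b$ if necessary, we have $\delta_i>0$ and $\delta_{i+1}\ge0$, and \eqref{eq:in} applies.
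\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
  By Lemma~\ref{lem:notin}, for each $a$ there is a linear functional $\varphi_a\colon V_{r-1}\to\QQ$ which vanishes on $H_a$ and has $\varphi_a(z^a)=1$. Put
  \[
    M_{b,a}:=\varphi_a(z^b).
  \]
  The diagonal entries are~$1$, and $M_{a,b}M_{b,a}=0$ for $a\ne b$ by Lemma~\ref{lem:pair}. Row~$b$ depends linearly on $z^b\in V_{r-1}$, so $\rk M\le r$. Finally, order the $r$ triples with $a_3=0$ by their second coordinate. By \eqref{eq:in} with $i=2$, they index a triangular submatrix with ones on its diagonal. So $\rk M=r$.
\end{proof}

\begin{remark}\label{rem:0}
  The proof works unchanged over any field. To recover the matrix of~\cite{HL,FHLT}, number its block rows $j=0,\dots,r-1$, and attach $x^{i-1}y^{r-j-i}(x+y)^j$ to the $i$th row of block row~$j$. The row recurrence verified there becomes the equation $z_3=z_1+z_2$, and the columns are an admissible choice of the functionals~$\varphi_a$.
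\end{remark}

\section{Conclusion}\label{sec:concl}
The authors of~\cite{FHLT} ask for the best constant in~\eqref{eq:dhs} in characteristic zero. Over $\QQ$ and~$\RR$, Theorem~\ref{thm:0} is in fact exact for every~$r$. I have not found this in the literature. The argument combines the dimension count in Gerzon's bound for equiangular lines~\cite{LS} with a sign argument in the manner of Graham and Pollak~\cite{GP}.

\begin{proposition}
  A real fooling-set matrix of rank~$r$ has size $n\le\binom{r+1}{2}$.
\end{proposition}
\begin{proof}
  Write $M_{k,\ell}=v_k^Tu_\ell$ with $u_k,v_k\in\RR^r$, and let $A_k:=u_kv_k^T$, so that $\tr(A_kA_\ell)=M_{k,\ell}M_{\ell,k}$. If $n>\binom{r+1}{2}$, the symmetric $r\times r$ matrices $A_k+A_k^T$ are linearly dependent. Then $A=\sum_k c_kA_k$ satisfies $A^T=-A$ for some real $c_k$, not all zero. This gives the contradiction
  \[
    0<\sum_k c_k^2M_{k,k}^2=\tr(A^2)=-\tr(AA^T)\le0 . \qedhere
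  \]
\end{proof}

This proof needs an ordered field, and leaves the following case of their question open.

\begin{question}
  Is there a family of fooling-set matrices over $\CC$ with $n\to\infty$ and $n/(\rk M)^2\to1$?
\end{question}

\end{document}
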